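\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\poimod}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rumor Spreading Time of Random Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random hyperbolic graphs have very short distances but polynomially small conductance, and Kiwi and Mitsche asked whether rumors spread fast in them. The answer is known to depend on the model parameter $\frac12<\alpha<1$. The push--pull protocol informs most of the giant component in a doubly logarithmic number of rounds if $\alpha<\frac34$. It needs a polylogarithmic number if $\frac34<\alpha<\frac\varphi2$, where $\varphi$ is the golden ratio, and a polynomial number if $\alpha>\frac\varphi2$.

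We determine the exponents of the last two phases and the behavior at both transitions. The number of rounds is $(\log n)^{1+o(1)}$ at $\alpha=\frac34$, it is $(\log n)^{\Delta(\alpha)+o(1)}$ for $\frac34<\alpha<\frac\varphi2$, it is $\exp(\Theta(\sqrt{\log n}))$ at $\alpha=\frac\varphi2$, and it has order exactly $n^{2\alpha-1-1/(2\alpha)}$ for $\alpha>\frac\varphi2$. The exponent $\Delta(\alpha)$ is the value of an optimization problem over trees, for which we give explicit two-sided bounds. It always exceeds $2$, so the exponent of $\log n$ jumps from $0$ to $1$ to $2$ at $\alpha=\frac34$.
\end{abstract}

\section{Introduction}
The random hyperbolic graph of Krioukov et al.~\cite{KPKVB10} is a standard model of social and technological networks. It is sparse, its degrees follow a power law, and its clustering coefficient is bounded away from zero~\cite{GPP12}. One reason for having such a model is to predict how quickly information travels through a network. In this paper we compute this for the push--pull protocol.

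We use the Poissonized model $\poimod_{\alpha,C}(n)$. Fix $\frac12<\alpha<1$ and $C\in\mathbb R$, and let $R=2\log n+C$. The graph $G$ is built as follows.
\begin{itemize}
\item Its vertex set $\calP$ is a Poisson point process on a hyperbolic disk of radius $R$, with intensity
\[
\frac{n}{2\pi}\cdot\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}\,dr\,d\vartheta
\]
in polar coordinates $(r,\vartheta)$.
\item Two vertices are adjacent when their hyperbolic distance is at most $R$.
\end{itemize}
With probability tending to one the largest component $H=(U,F_H)$, called the \emph{giant component}, has $\Theta(n)$ vertices (see~\cite{BFM15}, and~\cite[Section~3]{KM18} for the Poissonized model).

The \emph{push--pull protocol} runs in rounds. In every round each non-isolated vertex calls a uniformly random neighbor, independently of all other calls. If one party to a call was informed at the start of the round, then both are informed at its end. Initially a single uniformly chosen vertex of $H$ is informed. For $0<\eps<1$, the \emph{spreading time} $T_\eps$ is the first round after which at least $\eps|U|$ vertices are informed.

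General principles say little about $T_\eps$. Typical distances in $H$ have order $\log\log n$~\cite{ABF17}, which gives a lower bound. Kiwi and Mitsche~\cite{KM18} showed that the conductance and the spectral gap of $H$ are $n^{-(2\alpha-1)}$ up to polylogarithmic factors. By a theorem of Giakkoupis~\cite{Gia11}, this gives the upper bound $n^{2\alpha-1+o(1)}$. Kiwi and Mitsche ended their paper by asking whether rumors do spread fast in the model. Kaufmann, Lakis, Lengler, Ravi, Schaller and Sturm~\cite{KLLRSS} discovered that there are three phases, separated by $\alpha=\frac34$ and $\alpha=\frac\varphi2$, where $\varphi=\frac{1+\sqrt5}{2}$. For $\alpha<\frac34$ they proved the optimal bound $O(\log\log n)$. For $\alpha\ge\frac34$ the known upper and lower bounds are far apart, and this is the range that we settle.

\bigskip
\noindent\textbf{Notation.}
Logarithms are natural, and asymptotics refer to $n\to\infty$. An event holds \emph{a.a.s.}~if its probability, taken over both the graph and the protocol, tends to $1$. We let $\upsilon=\upsilon(n)\le\log n$ be an arbitrary function tending to infinity. The degree of $v$ is $d(v)$. We write $x_+=\max\{x,0\}$, and throughout
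\[
\beta:=2\alpha,\qquad b:=2\alpha-1,\qquad \eta:=2\alpha-1-\frac1{2\alpha}=\frac{b^2+b-1}{\beta}.
\]
Thus $\alpha=\frac34$ means $b=\frac12$, and $\alpha=\frac\varphi2$ means $b^2+b=1$. From now on we assume $\alpha\ge\frac34$.

\subsection{Main contributions}
We first define the exponent of the polylogarithmic phase. Let $A(y)=ty+g$ be an affine map with \emph{slope} $t\in[0,1]$ and \emph{intercept} $g\ge0$. Its \emph{relay} is the affine map
\begin{equation}\label{eq:relay}
(\calR A)(y):=\frac{y+bg}{b(b+2-bt)} .
\end{equation}
A \emph{scheme} is a finite expression built from the constant map $1$ by composition and by $\calR$. The occurrences of $1$ are its \emph{leaves}. For example, $(\calR 1)\circ 1$ is a scheme with two leaves and intercept $\frac{1+b}{b(b+2)}$. Set
\begin{equation}\label{eq:Delta}
\Delta=\Delta(\alpha):=\inf\Big\{\frac{\log k}{\log A(0)}\;:\;\text{$A$ is a scheme with $k$ leaves and $A(0)>1$}\Big\}.
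\end{equation}

\begin{theorem}\label{th:main}
Let $G$ be chosen according to $\poimod_{\alpha,C}(n)$ and fix $0<\eps<1$. Then a.a.s.~the following hold.
\begin{enumerate}[(i).-]
\item If $\alpha=\frac34$, then $T_\eps=(\log n)^{1+o(1)}$.
\item If $\frac34<\alpha<\frac\varphi2$, then $T_\eps=(\log n)^{\Delta(\alpha)+o(1)}$.
\item If $\alpha=\frac\varphi2$, then $T_\eps=\exp\big(\Theta(\sqrt{\log n})\big)$.
\item If $\frac\varphi2<\alpha<1$, then $n^{\eta}/\upsilon\le T_\eps\le\upsilon n^{\eta}$.
\end{enumerate}
\end{theorem}

Part (iv) is tight up to constant factors. It shows that the bound derived from the conductance is too large by a factor of about $n^{1/(2\alpha)}$, the order of the maximum degree. Our second result locates $\Delta$. For $s>1$, let $s'=s/(s-1)$ and $\nu_s=(1+b^s)^{1/s}$.

\begin{theorem}\label{th:Delta}
Let $\frac34<\alpha<\frac\varphi2$. Let $\Delta_*>2$ and $\Delta^*>1$ be the unique solutions, in these ranges, of
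\[
\nu_{\Delta_*}\,\nu_{(\Delta_*)'}=4\alpha^2-1\qquad\text{and}\qquad\nu_{(\Delta^*)'}=4\alpha^2-1 .
\]
Then $2<\Delta_*\le\Delta\le\Delta^*<\infty$, and $\Delta=\Delta_*$ for infinitely many values of $\alpha$. Moreover, $\Delta\to2$ as $\alpha\downarrow\frac34$, and $\Delta\to\infty$ as $\alpha\uparrow\frac\varphi2$.
\end{theorem}

In particular, no value of $\alpha$ gives a spreading time $(\log n)^{\delta+o(1)}$ with $0<\delta<1$ or $1<\delta\le2$. Lemma~\ref{lem:DeltaUp} gives finer upper bounds on $\Delta$. For instance, at $\alpha=0.775$ both $\Delta_*$ and the bound of that lemma with $m=7$ evaluate to $6.18$, to two decimals.

\subsection{Related work}
The closest work is~\cite{KLLRSS}. It treats geometric inhomogeneous random graphs~\cite{BKL19}, a family that includes hyperbolic graphs as well as higher dimensional and positive temperature models. The two thresholds are due to that paper. The table compares its bounds, at power law exponent $2\alpha+1$, with ours. Its polylogarithmic exponent is $\Delta_0=1/\log_2\frac{4\alpha+1}{2\alpha(2\alpha+1)}$, which is about $10.7$ at $\alpha=\frac34$ and about $18.9$ at $\alpha=0.775$.

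\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
& lower bound~\cite{KLLRSS} & upper bound~\cite{KLLRSS} & Theorem~\ref{th:main}\\ \hline
$\alpha=\frac34$ & -- & $(\log n)^{\Delta_0+o(1)}$ & $(\log n)^{1+o(1)}$\\
$\frac34<\alpha<\frac\varphi2$ & $\Omega(\log n/\log\log n)$ & $(\log n)^{\Delta_0+o(1)}$ & $(\log n)^{\Delta+o(1)}$\\
$\alpha=\frac\varphi2$ & $\Omega(\log n/\log\log n)$ & -- & $\exp(\Theta(\sqrt{\log n}))$\\
$\alpha>\frac\varphi2$ & $n^{\Omega(1)}$ & -- & order $n^{\eta}$
\end{tabular}
\end{center}

Two ideas in our upper bounds come from~\cite{KLLRSS}. One is to pass the rumor between vertices of large degree through a sequence of intermediaries of carefully chosen degrees, which corresponds to iterating $\calR$. The other is to build a hierarchy of long edges whose endvertices have unequal degrees. Hierarchies of long edges go back to Biskup's work on long-range percolation~\cite{Bis04}. Bounding a connection probability inductively, by removing a long edge and applying the van den Berg--Kesten inequality, also comes from that subject; see Trapman~\cite{Tra10}. What is new here is the family of all schemes and the proof that no route for the rumor does better than they do.

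Komj\'athy, Lapinskas, Lengler and Schaller~\cite{KLLS24,KLLS26} found a similar sequence of phases in first passage percolation, where an edge is slowed down by a power of the product of its two degrees. In push--pull an edge is slowed down by the smaller degree only. A boundary regime resembling Theorem~\ref{th:main}(iii) occurs in long-range first passage percolation~\cite{CD16}. Rumors spread in $O(\log\log n)$ rounds on non-geometric graphs with the same degree exponents as ours~\cite{FPS12}, and slowly on certain spatial preferential attachment graphs~\cite{JM17}. For the diameter of $H$ and for hitting and cover times in it, see~\cite{MS19} and~\cite{KSS24}.

\subsection{Organization}
Section~\ref{sec:overview} explains the main ideas, and Section~\ref{sec:prelim} fixes coordinates and recalls standard tools. Section~\ref{sec:exponent} is deterministic and proves Theorem~\ref{th:Delta}. The lower and upper bounds of Theorem~\ref{th:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:conclusion} lists open questions.

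\section{Overview of the proof of the main theorems}\label{sec:overview}
This section is informal. Up to constants, the vertices lie on a circle of length $n$ and each has a height $a\ge0$. Vertices of height about $a$ have degree $e^a$ and are spaced $e^{(b+1)a}$ apart. Two vertices of heights $a\ge z$ are adjacent when their distance is below $e^{a+z}$, and the edge is then used in a given round with probability $e^{-z}$.

Say that a strategy has profile $A$ if it carries the rumor from a vertex of height $y$ to any vertex of height $h$ within distance $e^{h+bA(y)}$. Such a strategy reaches the nearest vertex of height $A(y)$. So running one strategy after another composes their profiles.

There is a second operation. The neighbors of height $z$ of the target that call it in a given round are spaced $e^{(b+2)z}$ apart. By running the strategy backwards, the source can inform the nearest of them, provided that $(b+2)z\le y+bA(z)$. This neighbor may be as far as $e^{h+z}$ from the target. The new profile is therefore $z/b$ for the largest admissible $z$, and this is $\calR A$. The cost of a scheme is essentially its number of leaves, and it has to reach a height of order $\log n$. This explains~\eqref{eq:Delta}.

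The main difficulty is to show that nothing else helps. The expected number of informed vertices is useless for this, because it is dominated by the rare event that a very high vertex lies near the source. Let $\Lambda_k(y)$ be the largest height that the two operations attain in $k$ steps from height $y$. We call a path \emph{tame} if its $j$-th vertex has height at most $\Lambda_j(y)$ for every $j$. In one induction we bound the number of endpoints of tame paths and the probability of a first violation of tameness. A path that is tame from both ends is cut at a long edge. Any other tame path is cut at its first violation as seen from the far end. The inequality that closes the induction is Lemma~\ref{lem:key}.

For $\alpha>\frac\varphi2$ the lower bound has a different and shorter proof. We bound the speed of the two ends of the informed arc, averaged over the circle.

\section{Preliminaries}\label{sec:prelim}
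We use coordinates similar to those of~\cite{BKL19,FM18}. The point $(r,\vartheta)$ has \emph{position} $n\vartheta/(2\pi)$ on a circle of length $n$, and \emph{height} $a=(R-r)/2$. From now on, the distance between two points is the distance between their positions on this circle. The expected number of vertices with $r<1$ is $O(n^{1-\beta})$, so we may and do remove this region. Heights then lie in $[0,(R-1)/2]$.

\begin{lemma}\label{lem:geom}
There is a constant $K\ge1$ for which the following hold.
\begin{enumerate}[(i).-]
\item The intensity of $\calP$ at height $a$ does not depend on the position, and lies between $K^{-1}e^{-\beta a}$ and $Ke^{-\beta a}$.
\item Points of heights $a$ and $a'$ are adjacent if their distance is at most $K^{-1}e^{a+a'}$, and only if it is at most $Ke^{a+a'}$.
\item The number of vertices adjacent to a given point of height $a$ is Poisson with mean $\Theta(e^a)$.
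\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a change of variables. By the hyperbolic law of cosines, points with radii $r,r'$ at an angle $\vartheta\in[0,\pi]$ are adjacent if and only if
\[
2\sinh r\,\sinh r'\,\sin^2(\vartheta/2)\le\cosh R-\cosh(r-r').
\]
For $r,r'\in[1,R]$ the left side is $\Theta(e^{r+r'}\vartheta^2)$ and the right side is $\Theta(e^R)$. This gives (ii). Part (iii) follows by integration, since $\beta>1$.
\end{proof}

By Chernoff's bound and a union bound, a.a.s.
\begin{equation}\label{eq:deglow}
\text{every vertex whose height $a$ satisfies $e^a\ge\log^2n$ has degree $\Omega(e^a)$.}
\end{equation}
For a finite deterministic set $S$ of points, $\Pr_S$ and $\Ex_S$ refer to the graph on $\calP\cup S$. Chernoff's bound also gives a constant $K_1$ such that, for $z\ge0$,
\begin{equation}\label{eq:degup}
\Pr_S\big(d(w)>K_1e^z\big)\le\exp(-e^z)\quad\text{if $w\in S$ has height at most $z+1$ and $|S|\le2e^z$.}
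\end{equation}

We use two standard tools. \emph{Mecke's formula}~\cite[Chapter~4]{LP17} says that, for a nonnegative function $X$ of a vertex and the graph, $\Ex_S\sum_{w\in\calP}X(w)$ is the integral of $\Ex_{S\cup\{w\}}X(w)$ against the intensity of $\calP$. The same holds for sums over pairs of distinct vertices. The \emph{BK inequality}~\cite{BK85} concerns increasing events that depend on finitely many independent Bernoulli variables. It says that the probability that they occur on disjoint sets of variables is at most the product of their probabilities.

\section{The exponent $\Delta$}\label{sec:exponent}
Let
\[
\rho:=b(b+2)=4\alpha^2-1,\qquad\psi(t):=\frac1{\rho-b^2t},\qquad\theta:=\psi(1)=\frac1{2b}\le1 .
\]
On pairs (slope, intercept), the two operations act by
\begin{equation}\label{eq:ops}
\calR(t,g)=\big(\psi(t),\,b\psi(t)g\big),\qquad(t_2,g_2)\circ(t_1,g_1)=(t_2t_1,\,t_2g_1+g_2).
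\end{equation}
Both are nondecreasing in every argument, and both keep slopes in $[0,1]$. Definition~\eqref{eq:relay} can be restated as follows:
\begin{equation}\label{eq:fixed}
z=b\,(\calR A)(y)\quad\text{is the solution of}\quad(b+2)z=y+bA(z).
\end{equation}

If the $i$-th leaf of a scheme is replaced by a constant $g_i$, the intercept becomes $\sum_iW_ig_i$ for certain \emph{weights} $W_i\in[0,1]$. By monotonicity,
\begin{equation}\label{eq:subst}
\text{substituting schemes of intercepts $g_i$ for the leaves gives intercept at least $\textstyle\sum_iW_ig_i$.}
\end{equation}
Let $F(k)$ be the supremum of $A(0)$ over all schemes with at most $k$ leaves. Then $1\le F(k)\le k^{1/\Delta}$.

Suppose that $\frac34<\alpha<\frac\varphi2$, which is equivalent to $1+b^2<\rho<1+b$. The function $x\mapsto\log\nu_{1/x}$ is strictly convex on $(0,1)$. Hence $\nu_s\nu_{s'}$ increases strictly from $1+b^2$ to $1+b$ as $s$ goes from $2$ to $\infty$. Also, $\nu_{s'}$ increases strictly from $1$ to $1+b$ as $s$ goes from $1$ to $\infty$. So $\Delta_*$ and $\Delta^*$ are well defined. Moreover, $\Delta_*$ is continuous in $\alpha$ and tends to infinity as $\alpha\uparrow\frac\varphi2$.

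\begin{lemma}\label{lem:DeltaLow}
If $\frac34<\alpha<\frac\varphi2$, then $\Delta\ge\Delta_*$. If $\alpha=\frac\varphi2$, then $F(k)=1$ for all $k$.
\end{lemma}
\begin{proof}
Let $s=\Delta_*$. It suffices to show that every scheme with $k$ leaves satisfies $A(y)^s\le y^s+k$ for all $y\ge0$. This holds for a leaf and is preserved by composition. Suppose it holds for $A$, and let $w=(\calR A)(y)$. By~\eqref{eq:fixed} and H\"older's inequality,
\[
\nu_s\nu_{s'}\,w=\rho w=y+bA(bw)\le\nu_{s'}\big(y^s+b^sw^s+k\big)^{1/s}.
\]
Since $\nu_s^s=1+b^s$, this gives $w^s\le y^s+k$.

If $\alpha=\frac\varphi2$, then $\rho=1+b$, and we show in the same way that $A(y)\le\max\{y,1\}$. For the relay step, $(1+b)w\le y+b\max\{bw,1\}$ is impossible when $w>\max\{y,1\}$.
\end{proof}

Let $b>\frac12$ and let $m\ge2$ be an integer. The convex function $\psi(t^m)-t$ is positive at $0$ and negative at $1$, so it has a unique zero $t_m\in(0,1)$. Define the strictly decreasing function
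\[
\Gamma_m(q):=(bt_m)^q\,\frac{1-t_m^{mq}}{1-t_m^q}=(bt_m)^q\sum_{i=0}^{m-1}t_m^{iq}.
\]

\begin{lemma}\label{lem:DeltaUp}
If $q>1$ and $\Gamma_m(q)\ge1$, then $\Delta\le q'$.
\end{lemma}
\begin{proof}
By decreasing $q$ slightly, we may assume that $\Gamma_m(q)>1$. Let $A_0=1$, and let $A_{j+1}$ be the relay of the composition of $m$ copies of $A_j$. The slopes of the $A_j$ increase to $t_m$. Let $Z_j>0$ be the sum of the $q$-th powers of the weights of $A_j$. By~\eqref{eq:ops}, $Z_{j+1}/Z_j\to\Gamma_m(q)$. So there is a scheme, with $k_0$ leaves say, for which $Z:=\sum_iW_i^q>1$.

For large $k$ put $k_i=\max\{1,\lfloor(k-k_0)W_i^q/Z\rfloor\}$. Then $k_i<k$ and $\sum_ik_i\le k$, so $F(k)\ge\sum_iW_iF(k_i)$ by~\eqref{eq:subst}. Also,
\[
\sum_iW_ik_i^{1/q'}=(1+o(1))Z^{1/q}k^{1/q'}\qquad\text{as $k\to\infty$,}
\]
and this is at least $k^{1/q'}$ for all $k$ beyond some $k^*$. By induction, $F(k)\ge(k/k^*)^{1/q'}$ for all $k$. Hence $\Delta\le q'$.
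\end{proof}

\noindent\textit{Proof of Theorem~\ref{th:Delta}.}
Lemma~\ref{lem:DeltaLow} gives the lower bound and the limit at $\frac\varphi2$.

As $m\to\infty$ we have $t_m^m\le\theta^m\to0$, so $t_m\to1/\rho$ and $\Gamma_m(q)\to b^q/(\rho^q-1)$. This limit exceeds $1$ when $\nu_q>\rho$. Thus $\Delta\le\Delta^*$ by Lemma~\ref{lem:DeltaUp}.

As $b\downarrow\frac12$, every limit point $t\in[0,1]$ of $t_4$ satisfies $5t-t^5=4$, and so equals $1$. Hence $\Gamma_4(q)\to4\cdot2^{-q}$, which exceeds $1$ for every $q<2$. It follows that $\Delta\to2$.

Finally, let $s=\Delta_*$, $q=s'$ and $t=(1+b^s)/\rho$. As $\alpha\uparrow\frac\varphi2$ we have $t\to1/\varphi$. So the real number $m$ defined by $t^{m+1}=b^{s-2}$ is eventually continuous in $\alpha$ and tends to infinity. It is therefore an integer for infinitely many $\alpha$. For these values $\psi(t^m)=1/(\rho-b^s/t)=t$, so $t=t_m$. The equation $\rho=\nu_s\nu_q$ is equivalent to $(1+b^q)t^q=1+b^s$, which gives
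\[
(bt)^q(1-t^{mq})=(bt)^q-b^s=1-t^q .
\]
Thus $\Gamma_m(q)=1$, and $\Delta\le\Delta_*$ by Lemma~\ref{lem:DeltaUp}.
\qed

\medskip
In the lower bound on $T_\eps$, every relay will come with an additive error. We now show that these errors do not change the exponent unless $\alpha=\frac34$. Let $\calA_k$ be the finite set of maps obtained from the \emph{identity} by compositions and at most $k$ applications of $A\mapsto\calR A+1$. Put $F^+(k):=\max_{A\in\calA_k}A(0)$.

\begin{lemma}\label{lem:bonus}
We always have $F^+(k)\le k$. If $\alpha>\frac34$, then $F^+(k)=O(F(k)\log(2k))$.
\end{lemma}
\begin{proof}
An element $A$ of $\calA_k$ is a \emph{chain} $B_m\circ\dots\circ B_1$ of $m\ge0$ \emph{blocks} $B_i=\calR A_i+1$. The $A_i$ are again chains, called its \emph{children}, and there are at most $k$ blocks altogether. Let $t_i\le\theta$ be the slope of $B_i$. Give the root chain weight $1$. If a chain has weight $\omega$, give its child $A_i$ the weight $\omega\,t_m\cdots t_{i+1}\cdot bt_i$, which is at most $\omega/2$. By~\eqref{eq:ops}, $A(0)$ is the sum of $\omega\,t_m\cdots t_{i+1}$ over all blocks of all chains. Each term is at most $1$, so $A(0)\le k$.

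Now let $b>\frac12$, so that $\theta<1$. Call a chain \emph{long} if it has at least two blocks. Let $\Sigma$ be the total weight of all chains and $\Sigma'$ that of the long ones. Then $A(0)\le\Sigma/(1-\theta)$. Every chain but the root is the child of a long chain or of a chain with one block, so
\[
\Sigma\le1+\frac{\Sigma'}{2(1-\theta)}+\frac\Sigma2 .
\]
It remains to bound $\Sigma'$. The long chains of generation greater than $\log_2k$ have total weight at most $1$. So it suffices to show that the long chains of any one generation have total weight $O(F(k))$.

A long chain has slope at most $\theta^2$. We claim that $\psi(t)>t$ on $[0,\theta^2]$. This says that $bt(b+2-bt)<1$. The left side is increasing in $t$, and at $t=\theta^2$ the inequality reads $(6b-1)(2b-1)>0$. Consequently some iterate $A^*=\calR^j1$ has slope at least $\theta^2$. It has a single leaf and a positive intercept $g^*$.

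Mark the long chains of a given generation, and assume there is at least one. Replace each of them by $A^*$. Delete every block of an earlier generation that contains no marked chain, and drop the terms $+1$. The result is a scheme with at most $k$ leaves. No slope has decreased, because deleted blocks have slope at most $1$. So the weights of the marked places have not decreased either, and their sum is at most $F(k)/g^*$.
\end{proof}

\section{Lower bounds on the spreading time}\label{sec:lower}
The lower bounds in parts (i)--(iii) of Theorem~\ref{th:main} all follow from one estimate, which is proved in the next three subsections.

\begin{proposition}\label{prop:lower}
For every integer sequence $2\le T\le n$, a.a.s.~at most
\[
\exp\big(140\,F^+(T)\log(T\log n)\big)
\]
vertices are informed after $T$ rounds.
\end{proposition}

\subsection{A percolation model}
Let $\tau:=4\log(T\log n)$. A \emph{site} $p$ consists of a position in $n^{-2}\mathbb Z/n\mathbb Z$ and an integer height $a(p)\in[0,R/2]$. Round the position and the height of each vertex down to a site, and call a site \emph{occupied} if it receives a vertex. Sites are occupied independently, a site of height $a$ with probability at most $Kn^{-2}e^{-\beta a}$. A.a.s.~no site receives two vertices.

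Independently of everything else, join each pair of sites $p,p'$ at distance at most $e^{a(p)+a(p')+\tau}$ by an \emph{open bond} with probability
\[
\min\big\{1,\;e^{\tau-\min\{a(p),a(p')\}}\big\}.
\]

This can be coupled with the protocol so that a.a.s.~every edge used in the first $T$ rounds is an open bond. To see this, generate the successive calls of each vertex as the marks of a Poisson process of rate $1$. A.a.s.~all these processes have at least $T$ points by time $T'=2T+\log^2n$. Given $G$, the edges $uv$ are marked by time $T'$ independently, with probabilities at most $T'(1/d(u)+1/d(v))$. By~\eqref{eq:deglow}, a non-isolated vertex of height $a$ has $1/d(v)\le e^{-a}\log^2n$. So, by Lemma~\ref{lem:geom}(ii), these probabilities are at most those of the corresponding bonds.

A \emph{$k$-path} is a sequence $p_0,\dots,p_k$ of distinct sites in which consecutive sites are joined by open bonds and $p_1,\dots,p_{k-1}$ are occupied. Under the coupling, every vertex informed within $T$ rounds is joined to the source by a $k$-path with $k\le T$.

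\subsection{The envelope}
For $y,z\ge0$ define
\[
\Lambda_k(y):=\max_{A\in\calA_k}16\tau\,A\Big(\frac y{16\tau}\Big),\qquad
N_k(y,z):=\max_{i+j\le k}\big(\Lambda_i(y)+b\Lambda_j(z)\big).
\]
Thus $\Lambda_k$ is the maximum of the maps obtained as in $\calA_k$, but with $+16\tau$ in place of $+1$. We have $\Lambda_0(y)=y$ and $\Lambda_k(0)=16\tau F^+(k)$, and $\Lambda_k\ge16\tau$ for $k\ge1$. The function $\Lambda_k(y)$ is nondecreasing in both $k$ and $y$, it is $1$-Lipschitz in $y$, and $\Lambda_j\circ\Lambda_i\le\Lambda_{i+j}$. In particular,
\begin{equation}\label{eq:lip}
\Lambda_j(x)\le\Lambda_{i+j}(y)+x-\Lambda_i(y)\qquad\text{whenever $x\ge\Lambda_i(y)$.}
\end{equation}
Applying this to each term of $N_k$, and using $b\le1$, we get
\begin{equation}\label{eq:Nhigh}
N_k(y,x)\le\beta\Lambda_k(y)+b\big(x-\Lambda_k(y)\big)\le x+b\Lambda_k(y)\qquad\text{whenever $x\ge\Lambda_k(y)$.}
\end{equation}
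Indeed, with $u=\Lambda_i(y)\le\Lambda_k(y)$, such a term is at most $(1-b)u+b\Lambda_k(y)+bx$.

The function $z\mapsto N_i(y,z)-(b+2)z$ is a maximum of affine functions $A'(y)+bA''(z)-(b+2)z$. Each of them has slope at most $-2$. By~\eqref{eq:fixed} it vanishes at $b(\calR A'')(A'(y))$, which is at most $b(\Lambda_{i+1}(y)-16\tau)$. Since $b\ge\frac12$, we obtain
\begin{equation}\label{eq:steep}
N_i(y,z)-(b+2)z\le-2(z-z_0)\qquad\text{for $z\ge z_0:=b\Lambda_{i+1}(y)-8\tau$.}
\end{equation}

In the next lemma, think of an edge whose lower end has height $z$ and is reached in $i$ steps from height $y_1$, and whose upper end has height $v$ and is reached in $j$ steps from height $y_2$. Then $e^X$ is essentially a bound on the expected number of such edges, and $e^{v+z}$ is their maximal length.

\begin{lemma}\label{lem:key}
Let $k=i+j+1$, let $y_1,y_2,z\ge0$ and $0\le v\le\Lambda_j(y_2)$, and put
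\[
X:=N_i(y_1,z)-(b+2)z+N_j(y_2,v)-\beta v,\qquad \Xi:=\min\{0,X\}+v+z+8\tau .
\]
\begin{enumerate}[(i).-]
\item We have $\Xi\le\Lambda_j(y_2)+b\Lambda_{i+1}(y_1)$.
\item If also $v\le\Lambda_{i+1}(y_1)$, then $\Xi\le N_k(y_1,y_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M_1=\Lambda_{i+1}(y_1)$, $M_2=\Lambda_j(y_2)$, $z_0=bM_1-8\tau$ and $Y(v)=N_j(y_2,v)-\beta v$. If $z\le z_0$, then $\min\{0,X\}\le z_0-z$. If $z>z_0$, then $\min\{0,X\}\le X/2\le z_0-z+Y(v)/2$ by~\eqref{eq:steep}. In both cases
\begin{equation}\label{eq:Xi}
\Xi\le bM_1+v+\tfrac12Y(v)_+ .
\end{equation}
The right side is nondecreasing in $v$, because $\beta<2$. By~\eqref{eq:Nhigh} we have $Y(M_2)\le0$. Taking $v=M_2$ in~\eqref{eq:Xi} proves (i).

For (ii), suppose first that $M_2\le M_1$. Then (i) gives $\Xi\le M_2+bM_1\le M_1+bM_2\le N_k(y_1,y_2)$.

Suppose now that $M_1<M_2$. Taking $v=M_1$ in~\eqref{eq:Xi} gives $\Xi\le\beta M_1+\frac12Y(M_1)_+$. Choose $j'+j''\le j$ attaining the maximum in $N_j(y_2,M_1)$. With $u=\Lambda_{j'}(y_2)$ and $\delta=\Lambda_{j''}(M_1)-M_1\ge0$, we have
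\[
Y(M_1)=u-M_1+b\delta .
\]
If $u\ge M_1$, then, since $b\ge\frac12$,
\[
\Xi\le\beta M_1+b(u-M_1)+\delta=\Lambda_{j''}(M_1)+bu\le\Lambda_{i+1+j''}(y_1)+b\Lambda_{j'}(y_2)\le N_k(y_1,y_2).
\]
If $u<M_1$, then $\delta\le M_2-u$ by~\eqref{eq:lip}, and so $Y(M_1)\le b(M_2-M_1)$. Hence $\Xi\le M_1+bM_2\le N_k(y_1,y_2)$.
\end{proof}

\subsection{Tame paths}
A $k$-path with $a(p_0)=y$ is \emph{tame} if $a(p_j)\le\Lambda_j(y)$ for all $j\le k$. It is \emph{escaping} if this holds for all $j<k$ but fails for $j=k$. For a site $p$ of height $y$, let
\[
V_k(y,y'):=n^{-2}\sum_{p':\,a(p')=y'}\Pr(\text{there is a tame $k$-path from $p$ to $p'$}).
\]
Define $V_k^*(y,y')$ in the same way for escaping paths. By translation invariance these numbers do not depend on the position of $p$, and we could equally fix $p'$ and sum over $p$.

\begin{lemma}\label{lem:tame}
For $n$ large, all $1\le k\le T$ and all heights $y,y'$,
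\[
V_k(y,y')\le e^{N_k(y,y')-\tau}\qquad\text{and}\qquad V_k^*(y,y')\le e^{y'+b\Lambda_k(y)-3\tau}.
\]
\end{lemma}
\begin{proof}
We use induction on $k$. Since $K\le e^\tau$, the induction hypothesis shows that, for $1\le i<k$ and a site $p$ of height $y$,
\begin{equation}\label{eq:count}
\sum_{w:\,a(w)=z}\Pr(\text{$w$ is occupied})\,\Pr(\text{there is a tame $i$-path from $p$ to $w$})\le e^{N_i(y,z)-\beta z}.
\end{equation}
For $i=0$ the only endpoint is $p$, and the right side equals $1$ when $z=y$. So we may use the same bound.

\medskip\noindent\textbf{Paths that are tame from both ends.}
Call a $k$-path \emph{balanced} if both $p_0,\dots,p_{k-1}$ and $p_k,\dots,p_1$ are tame. An escaping path is balanced, because $p_k$ is its highest site. Put
\[
D:=\begin{cases}N_k(y,y'),&\text{if $y'\le\Lambda_k(y)$,}\\ y'+b\Lambda_k(y),&\text{otherwise.}\end{cases}
\]
By~\eqref{eq:Nhigh}, $D\ge N_k(y,y')\ge16\tau$ in both cases.

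Let $p$ and $p'$ have heights $y$ and $y'$ and be at distance $e^\ell$. A balanced $k$-path from $p$ to $p'$ has a bond $p_ip_{i+1}$ of length at least $e^\ell/T$. The heights $z\le v$ of the two ends of this bond satisfy $v+z\ge\ell-2\tau$. Fix $i$ and the heights of $p_i$ and $p_{i+1}$; there are at most $e^\tau$ choices. Let $j=k-1-i$. The following occur disjointly: a tame $i$-path from $p$ to $p_i$, a tame $j$-path from $p'$ to $p_{i+1}$, the open bond $p_ip_{i+1}$, and the occupation of those of its ends that are interior to the path.

Sum over the positions of $p_i$ and $p_{i+1}$. By the BK inequality and~\eqref{eq:count}, the probability of such a path is at most $\min\{1,e^{X+\tau}\}$. Here $X$ is as in Lemma~\ref{lem:key}, with the side containing the lower end of the bond as the first side. The hypothesis of that lemma on $v$ holds because the other side is tame. We check that $\Xi\le D$.
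\begin{itemize}
\item If $a(p_i)\ge a(p_{i+1})$, part (i) gives $\Xi\le\Lambda_i(y)+b\Lambda_{j+1}(y')\le N_k(y,y')$.
\item If $a(p_i)<a(p_{i+1})\le\Lambda_{i+1}(y)$, part (ii) gives $\Xi\le N_k(y,y')$.
\item Otherwise $p_{i+1}=p'$ and $y'>\Lambda_k(y)$. Part (i) with $j=0$ gives $\Xi\le y'+b\Lambda_k(y)=D$.
\end{itemize}
Therefore
\[
\min\{1,e^{X+\tau}\}\le e^{\tau+D-8\tau-v-z}\le e^{D-5\tau-\ell}.
\]
So a balanced $k$-path from $p$ to $p'$ exists with probability at most $\min\{1,e^{D-4\tau-\ell}\}$. Sum this over the position of $p'$ and multiply by $n^{-2}$. The result is $O(e^{D-4\tau}\log n)$, which is at most $e^{D-3\tau}$. This proves the bound on $V_k^*$. It also shows that balanced paths contribute at most $e^{N_k(y,y')-3\tau}$ to $V_k$.

\medskip\noindent\textbf{Other tame paths.}
Suppose a tame $k$-path from $p$ to $p'$ is not balanced. Then there is a least $j\in[1,k-1]$ such that the site $w=p_{k-j}$ has height $x>\Lambda_j(y')$. The path splits at the occupied site $w$ into a tame $(k-j)$-path from $p$ and an escaping $j$-path from $p'$. By the BK inequality and the induction hypothesis, such paths contribute to $V_k$ at most
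\[
\sum_{j}\sum_{x>\Lambda_j(y')}Ke^{-\beta x}\,V_{k-j}(y,x)\,V_j^*(y',x)
\le\sum_j\sum_{x>\Lambda_j(y')}e^{N_{k-j}(y,x)-b(x-\Lambda_j(y'))-3\tau}.
\]
By~\eqref{eq:lip}, $N_{k-j}(y,x)-b(x-\Lambda_j(y'))\le N_k(y,y')$. There are at most $e^\tau$ terms. Altogether,
\[
V_k(y,y')\le(e^{-3\tau}+e^{-2\tau})\,e^{N_k(y,y')}\le e^{N_k(y,y')-\tau}.\qedhere
\]
\end{proof}

\noindent\textit{Proof of Proposition~\ref{prop:lower}.}
Consider an occupied site $p$ of height $y\le\tau$. By Lemma~\ref{lem:tame}, the probability that an escaping path of length at most $T$ leads from $p$ to an occupied site is at most
\[
\sum_{k\le T}\;\sum_{x>\Lambda_k(y)}Ke^{-\beta x}e^{x+b\Lambda_k(y)-3\tau}\le e^{-\tau}.
\]
If there is no such path, then all paths of length at most $T$ from $p$ are tame. We have $N_T(y,z)\le\beta\Lambda_T(0)+y+bz$. So by~\eqref{eq:count}, now valid for all $i\le T$, the expected number of occupied endpoints of these tame paths is at most $e^{\beta\Lambda_T(0)+2\tau}$.

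By Markov's inequality, with probability $1-o(1)$ at most
\[
e^{\beta\Lambda_T(0)+3\tau}\le e^{35\tau F^+(T)}
\]
occupied sites are reached from $p$. The expected number of vertices of height greater than $\tau$ is $o(n)$. Hence a.a.s.~the last bound holds for all but $o(n)$ sources. Since $|U|=\Theta(n)$, it a.a.s.~holds for a uniformly chosen source in $H$.
\qed

\medskip
\noindent\textit{Proof of the lower bounds in Theorem~\ref{th:main}(i)--(iii).}
We combine Proposition~\ref{prop:lower} with Lemma~\ref{lem:bonus}. If $\alpha=\frac34$, then $F^+(T)\le T$. So only $n^{o(1)}$ vertices are informed after $\log n/(\log\log n)^2$ rounds. If $\frac34<\alpha<\frac\varphi2$, then $F^+(T)=O(T^{1/\Delta}\log T)$. So only $n^{o(1)}$ vertices are informed after $(\log n)^{\Delta-\delta}$ rounds, for any fixed $\delta>0$. If $\alpha=\frac\varphi2$, then $F^+(T)=O(\log T)$ by Lemma~\ref{lem:DeltaLow}. So at most $\sqrt n$ vertices are informed after $\exp(c\sqrt{\log n})$ rounds, if the constant $c>0$ is small enough.
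\qed

\subsection{The polynomial phase}
An edge $e=uv$ \emph{covers} the shorter arc between the positions of $u$ and $v$. Let $|e|$ be the length of this arc. The edge is used in a given round with probability at most $c_e:=1/d(u)+1/d(v)$. Put $\calE:=\sum_ec_e|e|^2$.

\begin{lemma}\label{lem:front}
Given $G$, any source and any $\delta>0$, the vertices informed after $t$ rounds lie in an arc of length at most $2\delta n$ with probability at least $1-2t\calE/(\delta n)^2$.
\end{lemma}
\begin{proof}
The positions of the vertices cut the circle into \emph{gaps}. The \emph{speed} of a gap is the sum of $c_e|e|$ over the edges that cover it. The integral of the speed over the circle is $\calE$. Call a gap \emph{slow} if its speed is at most $\calE/(\delta n)$. The other gaps have total length at most $\delta n$.

Let $J_t$ be the union of the position of the source and the arcs of all edges that have transmitted the rumor by round $t$. This is an arc containing every informed vertex. Let $\Phi_t$ be the total length of the slow gaps in $J_t$, so that $J_t$ has length at most $\Phi_t+\delta n$.

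Suppose an edge has an endvertex in $J_t$ and covers a slow gap outside $J_t$. Then it covers the first such gap in the clockwise direction or the first in the counterclockwise direction. If it is used, it adds at most $|e|$ to $\Phi_t$. So the conditional expectation of $\Phi_{t+1}-\Phi_t$ is at most the sum of the speeds of these two gaps, and hence at most $2\calE/(\delta n)$. Markov's inequality for $\Phi_t$ finishes the proof.
\end{proof}

\noindent\textit{Proof of the lower bound in Theorem~\ref{th:main}(iv).}
Let $e^{a^*}=\upsilon^{1/4}n^{1/\beta}$. A.a.s.~all heights are at most $a^*$ and~\eqref{eq:deglow} holds. Then an edge with heights $a\ge z$ has $c_e=O(e^{-z})$ if $e^z\ge\log^2n$, and $c_e\le2$ otherwise.

We apply Mecke's formula to these upper bounds, substituting $\ell=a+z$. The expected contribution to $\calE$ of edges of the first kind is
\[
O(n)\int_0^{a^*}e^a\,da\int_0^\infty e^{-(\beta+1)\ell}\min\{n,e^\ell\}^3\,d\ell=O(e^{a^*}n^{3-\beta})=O(\upsilon^{1/4}n^{2-\eta}).
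\]
That of edges of the second kind is $O\big(n(e^{a^*}\log^2n)^{3-\beta}\big)=n^{3/\beta+o(1)}$. This is smaller, because $\beta+2/\beta<3$. Thus a.a.s.~$\calE\le\upsilon^{1/2}n^{2-\eta}$.

For fixed $\delta>0$, a.a.s.~every arc of length $2\delta n$ contains at most $3\delta n$ vertices. This is less than $\eps|U|$ if $\delta$ is small. Lemma~\ref{lem:front} with $t=\lfloor n^\eta/\upsilon\rfloor$ gives the claim.
\qed

\section{Upper bounds on the spreading time}\label{sec:upper}
For two vertices $p,p'$, let $f(p,p';t)$ be the probability, given the graph, that a rumor started at $p$ has not reached $p'$ after $\lfloor t\rfloor$ rounds. It is nonincreasing in $t$. It is symmetric in $p$ and $p'$, as one sees by reversing the order of the rounds. For every vertex $w$,
\begin{equation}\label{eq:triangle}
f(p,p';t+t')\le f(p,w;t)+f(w,p';t').
\end{equation}
In this section $c$ denotes a small positive constant depending only on the model parameters.

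\subsection{Selecting intermediate vertices}
A \emph{box} is a set $B=Q\times[z,z+1]$, where $Q$ is an arc and $z\ge0$. Its \emph{mass} is $M:=|Q|e^{-\beta z}$. If $M\ge1$, then $B$ lies within the range of heights, and it contains $\Theta(M)$ vertices in expectation.

\begin{lemma}\label{lem:select}
Let $B=Q\times[z,z+1]$ be a box of mass $M\ge1$, and let $p,p'\in S$, where $|S|\le e^z$.
\begin{enumerate}[(i).-]
\item For all $t,t'\ge0$,
\[
\Ex_Sf(p,p';t+t')\le e^{-cM}+2\sup_{w\in B}\Ex_{S\cup\{w\}}\big[f(p,w;t)+f(w,p';t')\big].
\]
\item If every point of $B$ is adjacent to $p'$, then for all $t\ge0$ and all integers $s\ge1$,
\[
\Ex_Sf(p,p';t+s)\le6\exp\big(-c\min\{M,Mse^{-z},e^z\}\big)+2\sup_{w\in B}\Ex_{S\cup\{w\}}f(p,w;t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu=\Ex|\calP\cap B|$. With probability at least $1-e^{-cM}$ we have $|\calP\cap B|\ge3\mu/4$. On this event, average~\eqref{eq:triangle} over $w\in\calP\cap B$. Mecke's formula then gives (i).

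For (ii), let $W$ be the set of vertices in $\calP\cap B$ of degree at most $K_1e^z$. By~\eqref{eq:degup}, Mecke's formula and Markov's inequality, $|W|\ge\mu/2$ except with probability $e^{-cM}+4\exp(-e^z)$.

Condition on such a graph. Each $w\in W$ calls $p'$ during the last $s$ rounds with probability at least $\pi_0:=\frac12\min\{1,s/(K_1e^z)\}$. These events are independent of each other and of the earlier rounds. Thin them so that each has probability exactly $\pi_0$, and choose one successful vertex uniformly at random. If there is one, it is uniform on $W$ and independent of the earlier rounds. Hence
\[
f(p,p';t+s)\le e^{-\pi_0\mu/2}+\frac2\mu\sum_{w\in\calP\cap B}f(p,w;t),
\]
and Mecke's formula gives (ii).
\end{proof}

We now fix a base height:
\[
\lambda:=\begin{cases}\sqrt{\log\log n},&\text{if $\alpha<\varphi/2$,}\\ \sqrt{\log n},&\text{if $\alpha\ge\varphi/2$,}\end{cases}
\qquad\gamma:=\frac{(2-\beta)\lambda}4,\qquad\lambda':=\beta\lambda+\gamma=2\lambda-3\gamma .
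\]
A point is \emph{high} if its height is at least $\lambda$, and \emph{low} otherwise. An arc is \emph{dyadic} if it is obtained from the circle by repeated halving. For $0\le\ell\le L:=\log n-\lambda'$, the \emph{$\ell$-arcs} are the dyadic arcs whose length lies in $(\frac12e^{\ell+\lambda'},e^{\ell+\lambda'}]$. The only $L$-arc is the whole circle. Let $B(p,\ell,z)$ be the box formed by the $\ell$-arc containing $p$ and the heights $[\lambda+z,\lambda+z+1]$. For large $n$ and $y,h,z\ge0$:
\begin{enumerate}[(a)]
\item Points of heights at least $\lambda+y$ and $\lambda+h$ in a common $\ell$-arc are adjacent if $\ell\le y+h+2\gamma$. This follows from Lemma~\ref{lem:geom}(ii), since $e^\gamma\ge K$.
\item The box $B(p,\ell,z)$ has mass at least $\frac12e^{\ell-\beta z+\gamma}$.
\end{enumerate}

\begin{lemma}\label{lem:linear}
Let $p,p'\in S$ be high points at distance at most $x$, where $x\ge1$ and $|S|\le e^\lambda$. Then $\Ex_Sf(p,p';xe^{2\lambda})\le x\exp(-ce^\gamma)$.
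\end{lemma}
\begin{proof}
The shorter arc from $p$ to $p'$ is covered by at most $3x$ consecutive $0$-arcs. As in the previous proof, each of them contains a high vertex of degree at most $K_1e^\lambda$, except with probability $5\exp(-ce^\gamma)$. High points in equal or neighboring $0$-arcs are adjacent, because $2e^{\lambda'}\le K^{-1}e^{2\lambda}$. We obtain a path from $p$ to $p'$ with at most $4x$ edges, each having an endvertex of degree at most $K_1e^\lambda$. Allot $\lfloor e^{2\lambda}/4\rfloor$ rounds to each edge in turn. An edge is unused during its rounds with probability at most $\exp(-ce^\lambda)$. Sum the error probabilities and decrease $c$.
\end{proof}

The next lemma reduces everything to communication between high points.

\begin{lemma}\label{lem:reduce}
Let $t=t(n)$. Suppose that $\Ex_Sf(p,p';t)\to0$, uniformly over all $S$ with $|S|\le4$ and all high $p,p'\in S$. Then a.a.s.~$T_\eps\le t+2e^{18\lambda}$.
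\end{lemma}
\begin{proof}
Let $S=\{u,u'\}$ consist of two low points in different $0$-arcs. Let $I$ and $I'$ be the sets of points within distance $e^{6\lambda}$ and $e^{7\lambda}$ of $u$, respectively. Each of the following has $\Pr_S$-probability $1-o(1)$, uniformly in $S$.
\begin{enumerate}[(1)]
\item On each side of $u$, the set $I$ contains a vertex of height at least $3\lambda$. Indeed, $3\beta<6$.
\item No vertex outside $I'$ is adjacent to a low point of $I$. Indeed, the expected number of such vertices is $O\big(\int_{e^{7\lambda}}^\infty(xe^{-\lambda})^{-\beta}dx\big)=O(e^{(1-6b)\lambda})$.
\item The set $I'$ contains at most $e^{8\lambda}$ vertices.
\item Any two high vertices $w,w'\in I'$ satisfy $f(w,w';2e^{9\lambda})\le e^{-\lambda}$. This follows from Lemma~\ref{lem:linear}, Mecke's formula and Markov's inequality.
\end{enumerate}

Assume (1)--(4), and suppose that the component of $u$ has more than $e^{8\lambda}$ vertices. Follow a path from $u$ to a vertex outside $I$, and stop at the first vertex that is high or lies outside $I$. If this vertex is low, then the path leaves $I$ in steps of length at most $Ke^{2\lambda}$. One of its vertices in $I$ is then adjacent to one of the two vertices in (1).

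In either case there is a path from $u$ to a high vertex of $I'$ whose other vertices are low and lie in $I$. By (2) and (3), it has at most $e^{8\lambda}$ edges, each with an endvertex of degree at most $e^{8\lambda}$. The rumor crosses it in expected time at most $e^{16\lambda}$. Together with (4), this gives $f(u,w;e^{18\lambda})\le2e^{-\lambda}$ for every high vertex $w\in I'$. The same applies to $u'$.

With probability $1-o(1)$, each of the boxes $B(u,0,0)$ and $B(u',0,0)$ contains at least half of its expected number $\mu$ of vertices. Suppose all these events hold, and that both $u$ and $u'$ lie in components with more than $e^{8\lambda}$ vertices. Averaging~\eqref{eq:triangle} over the vertices $w$ and $w'$ of the two boxes gives
\[
f(u,u';t+2e^{18\lambda})\le4e^{-\lambda}+\frac4{\mu^2}\sum_{w,w'}f(w,w';t).
\]
By Mecke's formula and the hypothesis, the right side has expectation $o(1)$.

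The expected number of pairs of vertices that are not both low, or that share a $0$-arc, is $o(n^2)$. One more application of Mecke's formula shows that a.a.s.
\[
\sum_{u,u'\in U}f(u,u';t+2e^{18\lambda})=o(n^2).
\]
Since $|U|=\Theta(n)$, a uniformly chosen source a.a.s.~informs all but $o(n)$ vertices of $H$ within this time.
\end{proof}

\subsection{Running a scheme}
A \emph{boosted scheme} is obtained from a scheme by replacing each leaf by the constant $\gamma$ and each operation $\calR$ by $A\mapsto\calR A+\gamma$. Slopes are unchanged, and the intercept is multiplied by at least $\gamma$. The \emph{size} and \emph{depth} of a scheme are the number of nodes and the depth of its expression tree. Put
\[
s_0:=\lceil e^{5\lambda}\rceil,\qquad\epsilon_0:=\exp(-e^{\gamma/2}).
\]

\begin{proposition}\label{prop:run}
Let $A$ be a boosted scheme of size $N$ and depth $D$, and let $|S|+D\le e^\lambda/2$. Let $y,h\ge0$, and let $p,p'\in S$ have heights at least $\lambda+y$ and $\lambda+h$, respectively. Suppose that $p$ and $p'$ lie in a common $\ell$-arc, where $0\le\ell\le L$ and
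\[
\ell\le h+bA(y).
\]
Then $\Ex_Sf(p,p';Ns_0)\le5^D\epsilon_0$, provided $n$ is larger than a constant that depends only on the model parameters.
\end{proposition}
\begin{proof}
We use induction on $N$. If $y>h$, then $h+bA(y)\le y+bA(h)$, because slopes are at most $1$. So by the symmetry of $f$ we may assume that $y\le h$. All boxes below lie over the $\ell$-arc of $p$ and $p'$. By (b), the first error term in Lemma~\ref{lem:select} will always be at most $6\exp(-ce^\gamma/2)\le\epsilon_0/2$.

\medskip\noindent\textbf{Short distances} ($\ell\le h+2\gamma$).
This case includes $A=\gamma$. By (a), every point of $B(p,0,0)$ is adjacent to $p'$. Apply Lemma~\ref{lem:select}(ii) to this box with $s=\lceil e^\lambda\rceil$, and bound the remaining term by Lemma~\ref{lem:linear} with $x=e^{2\lambda}$. This gives $\Ex_Sf(p,p';s_0)\le\epsilon_0$. From now on we assume that $\ell>h+2\gamma$.

\medskip\noindent\textbf{Relays} ($A=\calR A_1+\gamma$).
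Let $z:=\ell-h-b\gamma$. Then $\gamma\le z\le b(\calR A_1)(y)$, so~\eqref{eq:fixed} gives
\begin{equation}\label{eq:admissible}
(b+2)z\le y+bA_1(z).
\end{equation}

Suppose first that $(b+2)z\le\ell$. The box $B=B(p,(b+2)z,z)$ has mass at least $\frac12e^{z+\gamma}$, and all its points are adjacent to $p'$ by (a). Apply Lemma~\ref{lem:select}(ii) with $s=s_0$. For $w\in B$, inequality~\eqref{eq:admissible} says that the induction hypothesis for $A_1$ applies to the ordered pair $(w,p)$. The resulting bound is $(1+2\cdot5^{D-1})\epsilon_0\le5^D\epsilon_0$.

Suppose next that $(b+2)z>\ell$. Then $\beta z>h+b\gamma\ge y+b\gamma$. Let $\sigma\in[0,1]$ be the slope of $bA_1$. By~\eqref{eq:admissible},
\[
bA_1(y)\ge(b+2-\sigma)z-(1-\sigma)y\ge z+\sigma bz+(1-\sigma)b\gamma\ge z+b\gamma=\ell-h .
\]
So the induction hypothesis for $A_1$ applies to $(p,p')$ itself.

\medskip\noindent\textbf{Compositions} ($A=A_2\circ A_1$).
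Let $a:=A_1(y)$, so that $\ell\le h+bA_2(a)$. If $\ell\le h+ba$, the induction hypothesis for $A_1$ applies to $(p,p')$.

If $\ell\ge\beta a$, take $B=B(p,\beta a,a)$. For $w\in B$, the induction hypothesis applies to $(p,w)$ with $A_1$, since $\beta a=a+bA_1(y)$. It applies to $(w,p')$ with $A_2$.

In the remaining case $h+ba<\ell<\beta a$. Then $h':=\ell-ba$ satisfies $h<h'<a$, and so $\beta h'\le\ell$. Take $B=B(p',\beta h',h')$. For $w\in B$, the induction hypothesis applies to $(p,w)$ with $A_1$, since $\ell=h'+bA_1(y)$. The function $A_2(x)-x$ is nonincreasing, so
\[
0<h'-h\le b\big(A_2(a)-a\big)\le A_2(h)-h .
\]
Hence $\beta h'\le h'+bA_2(h)$, and the induction hypothesis applies to $(p',w)$ with $A_2$.

In the last two cases, Lemma~\ref{lem:select}(i) gives the bound $(1+4\cdot5^{D-1})\epsilon_0\le5^D\epsilon_0$.
\end{proof}

\noindent\textit{Proof of the upper bounds in Theorem~\ref{th:main}(i)--(ii).}
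Suppose we have a boosted scheme with intercept at least $\gamma\log n$, size $N$ and depth $O(\log\log n)$. Apply Proposition~\ref{prop:run} with $y=h=0$ and $\ell=L$. Since $e^{\gamma/2}/\log\log n\to\infty$, the error probability tends to $0$. Lemma~\ref{lem:reduce} then shows that a.a.s.
\[
T_\eps\le Ns_0+2e^{18\lambda}=N(\log n)^{o(1)}.
\]

For (ii), fix a scheme $A$ with $k$ leaves and intercept $g>1$; note that $k\ge2$. Let $A^{(1)}=A$, and obtain $A^{(j+1)}$ by substituting $A^{(j)}$ for every leaf of $A$. Then $A^{(j)}$ has size $O(k^j)$ and depth $O(j)$. By~\eqref{eq:subst}, its intercept is at least $g^j$. Take $j=\lceil\log\log n/\log g\rceil$ and boost. This gives $N=O\big((\log n)^{\log k/\log g}\big)$, and we conclude by taking the infimum over $A$.

For (i), we have $\psi(t)=4/(5-t)$, so $1-\psi(t)\le(1-t)/4$. The boosted version of $\calR^j1$ therefore has slope at least $1-4^{-j}$ and intercept at least $\gamma$. Compose $m=4^j$ copies of it along a balanced binary tree. The intercept is at least $\gamma\sum_{i<m}(1-1/m)^i\ge\gamma m/2$, the size is $O(mj)$ and the depth is $O(j)$. Taking the least $j$ with $m\ge2\log n$ gives $N=O(\log n\log\log n)$.
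\qed

\subsection{The second transition and the polynomial phase}
\noindent\textit{Proof of the upper bounds in Theorem~\ref{th:main}(iii)--(iv).}
Now $\eta\ge0$ and $\lambda=\sqrt{\log n}$. If $\eta>0$, let $\kappa=\lceil2/\eta\rceil$, and if $\eta=0$, let $\kappa=\lceil\lambda\rceil$. In both cases $2^\kappa\le e^\lambda$ for large $n$. The \emph{arcs of level $j$} are the dyadic arcs of length $L_j:=n2^{-\kappa j}$. Let $J$ be the first level with $L_J\le e^{5\lambda/(2-\beta)}$. For $j<J$ define $\mu_j$, $h_j$, $z_j$, $M_j$ and $s_j$ by
\[
\mu_j=\upsilon+j^2,\quad e^{\beta h_j}=\frac{L_{j+1}}{\mu_j},\quad e^{z_j}=KL_je^{-h_j},\quad M_j=L_{j+1}e^{-\beta z_j},\quad s_j=\Big\lceil\frac{\mu_je^{z_j}}{M_j}\Big\rceil .
\]
For large $n$ we have $\mu_j\le e^\lambda$ and $L_j\ge e^{10\lambda}$. It follows that $h_j\ge\lambda$ and $z_j\ge(1-1/\beta)\log L_j\ge\lambda$. Moreover,
\[
M_j=\frac{L_j^{2-\beta}}{K^\beta4^\kappa\mu_j}\ge e^\lambda,\qquad
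s_j=\big\lceil K^{\beta+1}(2^\kappa\mu_j)^{2+1/\beta}L_j^\eta\big\rceil=O\big(8^\kappa\mu_j^3L_j^\eta\big).
\]

Put $t_J=L_Je^{2\lambda}$ and $t_j=2t_{j+1}+s_j$. Let $\xi_j$ be the supremum of $\Ex_Sf(p,p';t_j)$ over all $S$ with $|S|\le4+2j$ and all high $p,p'\in S$ in a common arc of level $j$. By Lemma~\ref{lem:linear}, $\xi_J\le n\exp(-ce^\gamma)$.

For $j<J$, consider such a pair, and let $Q$ and $Q'$ be the arcs of level $j+1$ containing $p$ and $p'$. First select a vertex $w$ by applying Lemma~\ref{lem:select}(i) to the box $Q'\times[h_j,h_j+1]$, which has mass $\mu_j$. Every point of $Q\times[z_j,z_j+1]$ is adjacent to $w$, by the choice of $z_j$. This second box has mass $M_j$. Apply Lemma~\ref{lem:select}(ii) to it, with the pair $(p,w)$ and $s=s_j$. The two pairs that remain to be connected are high and lie in $Q$ and in $Q'$. Therefore
\[
\xi_j\le e^{-c\mu_j}+2\big(\xi_{j+1}+6e^{-c\mu_j}+2\xi_{j+1}\big)=13e^{-c\mu_j}+6\xi_{j+1}.
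\]
Since $J=O(\log n)$, we get
\[
\xi_0\le13e^{-c\upsilon}\sum_{j\ge0}6^je^{-cj^2}+6^Jn\exp(-ce^\gamma)=o(1).
\]
By Lemma~\ref{lem:reduce}, a.a.s.
\[
T_\eps\le t_0+2e^{18\lambda}\le2^Je^{O(\lambda)}+\sum_{j<J}2^js_j .
\]

If $\eta=0$, then $J$ and $\kappa$ are $O(\lambda)$, so this bound is $e^{O(\lambda)}$. This proves (iii). If $\eta>0$, then $L_j^\eta\le4^{-j}n^\eta$ and $2^J\le2n^{1/\kappa}\le2n^{\eta/2}$. The bound is then
\[
n^{\eta/2+o(1)}+O(n^\eta)\sum_{j\ge0}2^{-j}(\upsilon+j^2)^3=O(\upsilon^3n^\eta).
\]
As $\upsilon$ tends to infinity arbitrarily slowly, this proves (iv) and completes the proof of Theorem~\ref{th:main}.
\qed

\section{Conclusion and outlook}\label{sec:conclusion}
Together with the result of~\cite{KLLRSS} for $\alpha<\frac34$, Theorem~\ref{th:main} gives the growth rate of the spreading time for every $\frac12<\alpha<1$. The small conductance found in~\cite{KM18} never determines this rate. In the polynomial phase the rate is set by how often the longest edges at the largest hubs are used. In the polylogarithmic phase it is set by the best way of nesting relays.

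Several questions remain. We have a closed equation for $\Delta$ only along an infinite sequence of values of $\alpha$, and we do not know which schemes are optimal for the other values. The leading constant of $T_\eps$ for $\alpha<\frac34$ is unknown. There a relay can have slope greater than $1$, so~\eqref{eq:lip} fails. At positive temperature, edges longer than $e^{a+a'}$ supply a further operation, and it would be interesting to know whether the enlarged family of schemes again gives the exponent. Finally, informing every vertex of $H$ involves the worst regions of the graph rather than typical ones, and may lead to different polylogarithmic exponents.

\end{document}
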